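\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ret}{\kw{ret}}
\newcommand{\inl}{\kw{inl}}
\newcommand{\inr}{\kw{inr}}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\run}{run}
\DeclareMathOperator{\cat}{cat}
\newcommand{\Case}[1]{\kw{case}\ #1\ \kw{of}\ \inl\,x\mapsto q;\ \inr\,y\mapsto r}
\newcommand{\Split}[1]{\kw{case}\ #1\ \kw{of}\ \langle x,y\rangle\mapsto q}
\newcommand{\Gcase}{\kw{gcase}\ \mathit{put}(v)\ \kw{of}\ \inl\,y\mapsto r;\ \inr\,x\mapsto q}
\newcommand{\Do}{\kw{do}\ x\gets r;\ q}
\newcommand{\Handle}{\kw{handle}\ e\ \kw{in}\ r\ \kw{with}\ x.\,q}
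\newcommand{\Loop}{\kw{handleit}_e\ x=v\ \kw{in}\ q}

\title{Adequacy for Guarded Iteration by Induction on Heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goncharov, Rauch and Schr\"oder show that the trace semantics of their
higher-order metalanguage for guarded iteration is sound and adequate for a
big-step operational semantics. Their proof rests on a logical predicate in
the style of Tait. We give a shorter proof of the whole theorem that needs no
such predicate. We let the denotational semantics compute, next to each
outcome, an ordinal: the height that the evaluation derivation ought to have.
One rule induction proves soundness for both the original and the enriched
model, and the existence of derivations then follows by induction on the
height.
\end{abstract}

\section{Introduction}

An adequacy theorem says that what a model predicts about a program really
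happens when the program is evaluated. The difficulty is to produce an
evaluation derivation. Induction on the program does not work, because a
function call can lead to a larger program. The usual remedy is to strengthen
the claim to a type-indexed predicate on terms~\cite{Tait}.

This is how Goncharov, Rauch and Schr\"oder~\cite{GRS} prove the soundness and
adequacy theorem for their metalanguage for guarded iteration. The language
has higher-order functions, exceptions, output, and loops that must output
something before they repeat. A program denotes either a result with a finite
trace of outputs, or an infinite trace. For example, the loop
\[
  L \;=\; \kw{handleit}_e\ x=\star\ \kw{in}\
  \bigl(\mathit{put}(\mathit{zero})\mathbin{\&}\kw{raise}_e\,\star\bigr)
\]
prints $0$ and restarts, so it denotes $0^\omega$. Evaluation is defined
inductively, with an infinitary rule for loops. Thus even a divergent program
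needs a well-founded derivation.

Denotations give nothing to induct on: $L$ and $(\lambda y.\,L)\,\star$ both
denote $0^\omega$, although the first must be evaluated in order to evaluate
the second. But the \emph{definition} of the denotation has the same shape as
the missing derivation. In both, one runs some subcomputations in turn and
concatenates their traces. We therefore make each semantic clause also return
an ordinal above those of the subcomputations it runs. Our two programs now
denote $(0^\omega,2)$ and $(0^\omega,3)$. These \emph{heights} are defined
compositionally, before anything is known about evaluation, and we can induct
on them.

This removes the logical predicate and its fundamental lemma about open terms
under closing substitutions, which make up the proof in~\cite{GRS}. We do not
need determinism of evaluation either. What remains are two short inductions on
closed programs (Lemma~\ref{lem:main}), each with a single case besides the
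axioms. The price is one extra component in the model. We use no result
of~\cite{GRS} and no normalization theorem.

\paragraph{Related work}
The language, its two semantics and the theorem are from~\cite{GRS}. The proof
there follows Geron and Levy~\cite{GL}, who treat unguarded loops; we know of
no other proof. Obtaining adequacy from soundness and the existence of
evaluations is standard, see e.g.~\cite{PP}. The idea of computing a
termination measure in a model is due to Gandy~\cite{Gandy} and was refined by
de Vrijer~\cite{deVrijer}; van de Pol~\cite{vdP} relates it to Tait's method.
They prove strong normalization using monotone functionals, whereas we follow
one strategy exactly and can use arbitrary functions. De Carvalho~\cite{dC}
extracts measures from the relational model in a similar spirit. Pairing
denotations with costs is familiar from cost analysis~\cite{Sands,DLR}. The
closest model to ours is Powell's~\cite{Powell}, which also has a parameter for
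the set of costs and allows it to be a singleton, but is connected to
evaluation by a logical relation. For a general treatment of big-step rules as
sequences of premises, see Dagnino~\cite{Dagnino}. Our contribution is to use
an ordinal cost to construct the derivations for guarded iteration, including
those with infinite traces.

\paragraph{Plan of the paper}
Section~\ref{sec:traces} fixes notation and Section~\ref{sec:lang} recalls the
language. Section~\ref{sec:den} defines the model, with and without heights.
Section~\ref{sec:adeq} recalls the operational semantics and proves the
theorem, and Section~\ref{sec:concl} concludes.

\section{Traces and Heights}\label{sec:traces}

\paragraph{Outcomes}
An \emph{outcome} over a set $X$ is an element of
$TX=(X\times\N^*)\cup\N^\omega$. We write $\tau$ for finite traces, $\eps$ for
the empty one and $\pi$ for infinite ones. Finite traces act on outcomes by
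prefixing: $\tau\cdot(x,\tau')=(x,\tau\tau')$ and $\tau\cdot\pi=\tau\pi$.
Consider a nonempty, finite or infinite sequence of outcomes, possibly over
different sets, in which every member that has a successor is a pair
$t_i=(x_i,\tau_i)$. Its \emph{concatenation} is
\[
  \cat(t_0,\dots,t_n)=(\tau_0\cdots\tau_{n-1})\cdot t_n,
  \qquad
  \cat(t_0,t_1,\dots)=\tau_0\tau_1\cdots,
\]
where the second expression is defined only if every $\tau_i$ is nonempty.

\paragraph{Heights}
Throughout, $K$ is either $\{0\}$ or the set $\omega_1$ of countable ordinals.
For a finite or infinite sequence $(k_i)_i$ in $K$, define $s(k_i)_i\in K$ to be
$0$ in the first case and $\sup_i(k_i+1)$ in the second. For $K=\omega_1$ it is
thus strictly greater than every $k_i$.

\section{The Metalanguage}\label{sec:lang}

We work with the instance of the metalanguage for which the theorem is
stated~\cite[Section~6]{GRS}. The types are
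\[
  A,B,E ::= \N\mid 0\mid 1\mid A+B\mid A\times B\mid A\to_\Delta B .
\]
An \emph{exception context} $\Delta$ is a list of declarations $e:E^\alpha$ with
distinct names $e$. The tag $\alpha$ is $\kw g$ (guarded) or $\kw u$
(unguarded), and $|\Delta|$ is $\Delta$ without its tags. The type $E$ may be
any type, including a function type.

There are judgements $\Gamma\vdash v:A$ for \emph{values} and
$\Delta\mid\Gamma\vdash p:A$ for \emph{computations}. The values are
\[
  v,w ::= x\mid\star\mid\mathit{zero}\mid\mathit{succ}\,v\mid\inl\,v\mid\inr\,v
  \mid\langle v,w\rangle\mid\lambda x.\,p .
\]
The computations are $\Case{v}$ and $\Split{v}$, whose branches have the same
$\Delta$ and type as the whole, together with those in Fig.~\ref{fig:typing}.
The typing rules not shown are the usual ones for variables, numerals, products
and sums.

\begin{figure}[t]
\small
\begin{gather*}
\frac{\Delta\mid\Gamma,x:A\vdash p:B}{\Gamma\vdash\lambda x.\,p:A\to_\Delta B}
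\qquad
\frac{\Gamma\vdash w:A\to_\Delta B\quad\Gamma\vdash v:A}{\Delta\mid\Gamma\vdash w\,v:B}
\qquad
\frac{\Gamma\vdash v:A}{\Delta\mid\Gamma\vdash\ret\,v:A}
\\[2ex]
\frac{e:E^{\kw u}\text{ in }\Delta\quad\Gamma\vdash v:E}{\Delta\mid\Gamma\vdash\kw{raise}_e\,v:A}
\qquad
\frac{\Gamma\vdash v:\N}{\Delta\mid\Gamma\vdash\mathit{pred}(v):1+\N}
\qquad
\frac{\Gamma\vdash v:0}{\Delta\mid\Gamma\vdash\kw{init}\,v:A}
\\[2ex]
\frac{\Gamma\vdash v:\N\qquad\Delta\mid\Gamma,y:0\vdash r:A\qquad
      \Delta'\mid\Gamma,x:1\vdash q:A\qquad|\Delta'|=|\Delta|}
     {\Delta\mid\Gamma\vdash\Gcase:A}
\\[2ex]
\frac{\Delta\mid\Gamma\vdash r:B\quad\Delta\mid\Gamma,x:B\vdash q:A}
     {\Delta\mid\Gamma\vdash\Do:A}
\qquad
\frac{\Delta,e:E^{\kw u}\mid\Gamma\vdash r:A\quad\Delta\mid\Gamma,x:E\vdash q:A}
     {\Delta\mid\Gamma\vdash\Handle:A}
\\[2ex]
\frac{\Gamma\vdash v:E\qquad\Delta,e:E^{\kw g}\mid\Gamma,x:E\vdash q:A}
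     {\Delta\mid\Gamma\vdash\Loop:A}
\end{gather*}
\caption{Typing rules.}\label{fig:typing}
\end{figure}

The $\kw{gcase}$ construct outputs $v$ and continues with $q$. We write
$\mathit{put}(v)\mathbin{\&}q$ when its dead branch $r$ is $\kw{init}\,y$, and
$\mathit{put}(v)$ for $\mathit{put}(v)\mathbin{\&}\ret\,\star$. The loop
$\kw{handleit}$ runs $q$ with $x=v$, and runs it again with $x=w$ whenever it
raises $e$ with value $w$. In~\cite{GRS} the variable $x$ bound by a handler or
loop is itself called $e$.

Terms are always well typed and are taken together with their typing
derivations. A term is \emph{closed} if $\Gamma$ is empty; $\Delta$ is
arbitrary. Substituting closed values for variables preserves typing. We
identify closed values of type $\N$ with numbers.

\section{Denotational Semantics with Heights}\label{sec:den}

A \emph{label} $\ell$ is $\ret$ or an exception name. Let $\sem\Delta$ be the
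disjoint union of the sets $\sem E$ for $e:E^\alpha$ in $\Delta$, and write the
elements of $\sem A+\sem\Delta$ as $\ret(a)$ and $e(a)$. The types $\N$, $0$,
$1$, sums and products have their usual meaning in sets, and
\begin{align*}
  G(\Delta,A)&=T(\sem A+\sem\Delta)\setminus
     \{(e(a),\eps)\mid e\text{ is tagged }\kw g\text{ in }\Delta\},\\
  \sem{A\to_\Delta B}&=\text{the set of all maps }\sem A\to G(\Delta,B)\times K .
\end{align*}
A computation will denote a pair $d=(\out d,\hgt d)$ of an outcome and a
height.

One operation combines such pairs. Suppose we are given a trace $\tau$, a pair
$d_0$, a bound $N\in\{0,1,\omega\}$, a label $\ell$ and a map $f$ from values
of that label to pairs. Extend $d_0$ to a sequence by
\begin{equation}\label{eq:run}
  d_{i+1}=f(a)\quad\text{if $i<N$ and $\out d_i$ has the form $(\ell(a),\tau')$,}
\end{equation}
stopping at $d_i$ otherwise, and put
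\[
  \run(\tau,d_0,N,\ell,f)=\bigl(\tau\cdot\cat(\out d_i)_i,\ s(\hgt d_i)_i\bigr).
\]
For $N=0$ the arguments $\ell$ and $f$ play no role, and we write
$\run(\tau,d_0)$.

Let $\rho$ be a valuation of $\Gamma$. Values are interpreted in the standard
way; in particular $\sem{\lambda x.\,p}_\rho$ is the map
$a\mapsto\sem p_{\rho[a/x]}$. Computations are interpreted in
Fig.~\ref{fig:den}. There is no clause for $\kw{init}\,v$ because its context
has no valuation. For closed terms we omit $\rho$.

\begin{figure}[t]
\small
\begin{align*}
\sem{\ret\,v}_\rho&=((\ret(a),\eps),0)\\
\sem{\kw{raise}_e\,v}_\rho&=((e(a),\eps),0)\\
\sem{\mathit{pred}(v)}_\rho&=
  \begin{cases}((\ret(\kw{in}_1\star),\eps),0)&\text{if }a=0\\
               ((\ret(\kw{in}_2\,n),\eps),0)&\text{if }a=n+1\end{cases}\\
\sem{w\,v}_\rho&=\run(\eps,\sem w_\rho(a))\\
\sem{\Case{v}}_\rho&=
  \begin{cases}\run(\eps,f(b))&\text{if }a=\kw{in}_1\,b\\
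               \run(\eps,\sem r_{\rho[b/y]})&\text{if }a=\kw{in}_2\,b\end{cases}\\
\sem{\Split{v}}_\rho&=\run(\eps,\sem q_{\rho[b/x,c/y]})\quad\text{if }a=(b,c)\\
\sem{\Gcase}_\rho&=\run(\langle a\rangle,f(\star))\\
\sem{\Do}_\rho&=\run(\eps,\sem r_\rho,1,\ret,f)\\
\sem{\Handle}_\rho&=\run(\eps,\sem r_\rho,1,e,f)\\
\sem{\Loop}_\rho&=\run(\eps,f(a),\omega,e,f)
\end{align*}
\caption{Denotational semantics, where $a=\sem v_\rho$ and
$f(b)=\sem q_{\rho[b/x]}$.}\label{fig:den}
\end{figure}

For $K=\{0\}$ we identify a pair with its outcome, and \emph{this is the
semantics of}~\cite[Fig.~9]{GRS}. Indeed, $\run(\tau,d)$ is then $\tau\cdot d$,
and expanding $\run$ in the last three clauses gives the case distinctions
listed there. The codomain of the function space in~\cite{GRS} is the object
representing guarded maps, and this is $G(\Delta,B)$, since a map is guarded
exactly when all its values lie in that set.

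The next two lemmas hold for both choices of $K$.

\begin{lemma}[Well-definedness]\label{lem:wd}
If $\Gamma\vdash v:A$ then $\sem v_\rho\in\sem A$. If
$\Delta\mid\Gamma\vdash p:A$ then $\sem p_\rho$ is defined and lies in
$G(\Delta,A)\times K$.
\end{lemma}

\begin{proof}
By induction on typing. Values, $\ret$ and $\mathit{pred}$ are immediate, and
$\kw{raise}_e$ requires $e$ to be unguarded. Prefixing maps $G(\Delta,A)$ into
itself, and prefixing a nonempty trace maps $G(\Delta',A)$ into $G(\Delta,A)$
whenever $|\Delta'|=|\Delta|$. This settles the clauses with $N=0$.

In the last three clauses, suppose first that the sequence~\eqref{eq:run} is
finite. Either its last member is $d_1=f(b)$ with $N=1$, or its last outcome
does not carry the label $\ell$. In both cases that outcome lies in
$G(\Delta,A)$ by the induction hypothesis, and hence so does the concatenation.
An infinite sequence arises only for $\kw{handleit}_e$. All its outcomes carry
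the label $e$, which is guarded in the loop body. Their traces are therefore
nonempty, and the concatenation is an infinite trace.
\end{proof}

\begin{lemma}[Substitution]\label{lem:subst}
For a closed value $v$ we have
$\sem{p[v/x]}_\rho=\sem p_{\rho[\sem v/x]}$, and likewise with a value in
place of $p$.
\end{lemma}

\begin{proof}
By structural induction. For variables this is the definition, and every other
clause depends on the immediate subterms only through their denotations.
\end{proof}

\section{Operational Semantics and Adequacy}\label{sec:adeq}

A \emph{terminal} for a closed computation $\Delta\mid-\vdash p:A$ is an
infinite trace $\pi$ or a pair $(\ell(v),\tau)$. Here $v$ is a closed value, and
either $\ell=\ret$ and $v:A$, or $\ell:E^\alpha$ is in $\Delta$ and $v:E$. We
read $\ret(v)$ as $\ret\,v$ and $e(v)$ as $\kw{raise}_e\,v$. Terminals denote
outcomes, by $\sem{(\ell(v),\tau)}=(\ell(\sem v),\tau)$ and $\sem\pi=\pi$. Note
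that $t$ and $\sem t$ have the same label and the same trace.

The evaluation relation $p\Downarrow t$ is defined inductively. Its axioms are
\begin{align*}
  \ret\,v&\Downarrow(\ret(v),\eps),&
  \mathit{pred}(\mathit{zero})&\Downarrow(\ret(\inl\,\star),\eps),\\
  \kw{raise}_e\,v&\Downarrow(e(v),\eps),&
  \mathit{pred}(\mathit{succ}\,v)&\Downarrow(\ret(\inr\,v),\eps).
\end{align*}
We call all other closed computations \emph{compound}. A closed value begins
with a constructor of its type, and there is none of type $0$. Hence every
compound $p$ matches exactly one row of Fig.~\ref{fig:op}, which assigns to it
a trace $\tau$, a first premise $p_0$, a bound $N$ and, if $N>0$, a label
$\ell$.

\begin{figure}[t]
\small
\[
\begin{array}{l|c|l|c|c}
p&\tau&p_0&N&\ell\\\hline
(\lambda x.\,q)\,v&\eps&q[v/x]&0&\\
\Case{\inl\,v}&\eps&q[v/x]&0&\\
\Case{\inr\,v}&\eps&r[v/y]&0&\\
\Split{\langle v,w\rangle}&\eps&q[v/x,w/y]&0&\\
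\Gcase&\langle v\rangle&q[\star/x]&0&\\
\Do&\eps&r&1&\ret\\
\Handle&\eps&r&1&e\\
\Loop&\eps&q[v/x]&\omega&e
\end{array}
\]
\caption{Operational semantics of compound computations.}\label{fig:op}
\end{figure}

A \emph{chain} for $p$ is a finite or infinite sequence
$(p_0,t_0),(p_1,t_1),\dots$, with $t_i$ a terminal for $p_i$, that continues
with
\begin{equation}\label{eq:chain}
  p_{i+1}=q[w/x]\quad\text{if $i<N$ and $t_i$ has the form $(\ell(w),\tau')$,}
\end{equation}
and stops at $(p_i,t_i)$ otherwise. For each chain whose concatenation is
defined there is a rule
\begin{equation}\label{eq:rule}
  \frac{p_i\Downarrow t_i\quad\text{for all }i}{p\Downarrow\tau\cdot\cat(t_i)_i}.
\end{equation}
These rules preserve typing, and they are the rules of~\cite[Fig.~8]{GRS}.
Listing the possible chains gives the four rules for application and
$\kw{case}$, the two for $\kw{gcase}$, the four for $\kw{do}$, the five for
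$\kw{handle}$ and the three for $\kw{handleit}$. Two conventions left implicit
there are explicit here: $\kw{do}$ propagates exceptions of any name, and a loop
does not finish by raising its own exception, which is not in $\Delta$.

We can now state the theorem, for the original model $K=\{0\}$.

\begin{theorem}[Soundness and Adequacy~\cite{GRS}]\label{thm:main}
Let $\Delta\mid-\vdash p:B$.
\begin{enumerate}
\item $\sem p=(\ret(a),\tau)$ iff $p\Downarrow(\ret(v),\tau)$ for some $v$ with
  $\sem v=a$.
\item If $e:E^{\kw g}$ is in $\Delta$, then $\sem p=(e(a),\tau)$ iff
  $p\Downarrow(e(v),\tau)$ for some $v$ with $\sem v=a$; and in that case $\tau$
  is nonempty.
\item If $e:E^{\kw u}$ is in $\Delta$, then $\sem p=(e(a),\tau)$ iff
  $p\Downarrow(e(v),\tau)$ for some $v$ with $\sem v=a$.
\item $\sem p=\pi$ iff $p\Downarrow\pi$.
\end{enumerate}
\end{theorem}

In~\cite{GRS} the quantifier over $v$ is implicit. If the type of $v$ contains
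no function type, then $\sem v$ determines $v$ and the quantifier can be
dropped. In general it is needed, and it is what the proof in~\cite{GRS}
provides. For instance, $v=\lambda x.\,\ret\,x$ and
$v'=\lambda x.\,\kw{do}\ y\gets\ret\,x;\ \ret\,y$ have the same denotation, but
$\ret\,v$ does not evaluate to $\ret\,v'$.

The theorem comes down to the following two facts.

\begin{lemma}\label{lem:main}
Let $p$ be a closed computation.
\begin{enumerate}
\item[(a)] For both choices of $K$, if $p\Downarrow t$ then $\out\sem p=\sem t$.
\item[(b)] There is a terminal $t$ with $p\Downarrow t$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications from right to left are~(a) for $K=\{0\}$. Conversely,
(b)~gives $p\Downarrow t$, and $\sem t=\sem p$ by~(a), so $t$ has the required
form. The trace in Clause~2 is nonempty by Lemma~\ref{lem:wd}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
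Let $p$ be compound, with $\tau$, $p_0$, $N$, $\ell$ as in Fig.~\ref{fig:op}.
Comparing its row with its clause in Fig.~\ref{fig:den} and applying
Lemma~\ref{lem:subst}, we obtain
\[
  \sem p=\run(\tau,\sem{p_0},N,\ell,f),
\]
where, if $N>0$, we have $f(\sem w)=\sem{q[w/x]}$ for all closed $w$ of the type
of $x$. (For an application, for example,
$\sem{\lambda x.\,q}(\sem v)=\sem q_{[\sem v/x]}=\sem{q[v/x]}=\sem{p_0}$.) Let
$d_0=\sem{p_0},d_1,\dots$ be the sequence~\eqref{eq:run} of this run. It keeps
in step with chains:
\begin{itemize}
\item[$(*)$] If $\out d_i=\sem{t_i}$, then \eqref{eq:run} continues beyond $i$
  iff \eqref{eq:chain} does, and in that case $d_{i+1}=\sem{p_{i+1}}$.
\end{itemize}
Indeed, $\sem{t_i}$ has the form $(\ell(a),\tau')$ iff $t_i$ has the form
$(\ell(w),\tau')$. Then $a=\sem w$, so $f(a)=\sem{q[w/x]}$.

\medskip\noindent(a) We use induction on the derivation of $p\Downarrow t$. The
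axioms agree with the first three clauses of Fig.~\ref{fig:den}. For an
instance of~\eqref{eq:rule}, the induction hypothesis gives
$\out\sem{p_i}=\sem{t_i}$ for all $i$. Starting from $d_0=\sem{p_0}$, repeated
use of $(*)$ shows that the run and the chain have the same length and that
$d_i=\sem{p_i}$ for all $i$. Hence
\[
  \out\sem p=\tau\cdot\cat(\sem{t_i})_i=\sem{\tau\cdot\cat(t_i)_i}=\sem t .
\]

\noindent(b) The claim does not mention the model, so we may take $K=\omega_1$.
We use induction on $\hgt\sem p$, over closed computations of all types. If $p$
is not compound, an axiom applies. Otherwise we build a chain for $p$,
maintaining $\sem{p_i}=d_i$; this holds for $i=0$. Given such a $p_i$, the
definition of $\run$ yields
\[
  \hgt\sem{p_i}=\hgt d_i<\hgt\sem p ,
\]
so $p_i\Downarrow t_i$ for some $t_i$ by the induction hypothesis. By~(a),
$\out d_i=\sem{t_i}$. By $(*)$, either the chain and the run both stop here, or
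both continue and $\sem{p_{i+1}}=d_{i+1}$.

We obtain a finite or infinite chain with $p_i\Downarrow t_i$ for all $i$. The
$t_i$ have the same traces as the outcomes $\out d_i$, whose concatenation is
defined by Lemma~\ref{lem:wd}. So $\cat(t_i)_i$ is defined too, and
rule~\eqref{eq:rule} evaluates $p$.
\end{proof}

\section{Conclusions and Further Work}\label{sec:concl}

We have proved soundness and adequacy for guarded iteration from a single
semantic definition, read once with trivial heights and once with ordinal
heights. The only recursion on types is their interpretation as sets, which is
needed to state the theorem in any case. Guardedness is checked once, in
Lemma~\ref{lem:wd}. The measure is exact: since $d_i=\sem{p_i}$ in the proof of
Lemma~\ref{lem:main}(a), the same induction shows that for $K=\omega_1$ the
ordinal $\hgt\sem p$ is the height of the derivation of $p\Downarrow t$.

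Like the original theorem, our argument concerns one particular monad. It would
be interesting to carry it over to branching effects, where the premises of a
rule form a tree instead of a sequence. General recursion is outside its scope
as it stands, since a recursive program need not have a well-founded
derivation.

\begin{thebibliography}{99}
\small

\bibitem{Dagnino} F.~Dagnino. A meta-theory for big-step semantics.
\emph{ACM Trans. Comput. Log.} 23(3), 2022. arXiv:2104.05558.

\bibitem{DLR} N.~Danner, D.~R. Licata and R.~Ramyaa. Denotational cost semantics
for functional languages with inductive types. In \emph{ICFP 2015}. ACM, 2015.

\bibitem{dC} D.~de~Carvalho. Execution time of $\lambda$-terms via denotational
semantics and intersection types. \emph{Math. Struct. Comput. Sci.} 28(7), 2018.

\bibitem{deVrijer} R.~de~Vrijer. Exactly estimating functionals and strong
normalization. \emph{Indag. Math. (Proceedings)} 90(4):479--493, 1987.

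\bibitem{Gandy} R.~O. Gandy. Proofs of strong normalization. In \emph{To H.~B.
Curry: Essays on Combinatory Logic, Lambda Calculus and Formalism}, pages
457--477. Academic Press, 1980.

\bibitem{GL} B.~Geron and P.~B. Levy. Iteration and labelled iteration. In
\emph{MFPS XXXII}, ENTCS 325, pages 127--146, 2016.

\bibitem{GRS} S.~Goncharov, C.~Rauch and L.~Schr\"oder. A metalanguage for guarded
iteration. arXiv:1807.11256. Section and figure numbers refer to the revised,
extended version.

\bibitem{PP} G.~Plotkin and J.~Power. Adequacy for algebraic effects. In
\emph{FoSSaCS 2001}, LNCS 2030, pages 1--24. Springer, 2001.

\bibitem{Powell} T.~Powell. A unifying framework for continuity and complexity in
higher types. \emph{Log. Methods Comput. Sci.} 16(3:17), 2020. arXiv:1906.10719.

\bibitem{Sands} D.~Sands. \emph{Calculi for Time Analysis of Functional Programs}.
PhD thesis, Imperial College, University of London, 1990.

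\bibitem{Tait} W.~W. Tait. Intensional interpretations of functionals of finite
type~I. \emph{J. Symbolic Logic} 32(2):198--212, 1967.

\bibitem{vdP} J.~van~de~Pol. Two different strong normalization proofs?
Computability versus functionals of finite type. In \emph{Higher-Order Algebra,
Logic, and Term Rewriting (HOA 1995)}, LNCS 1074, pages 201--220. Springer, 1996.

\end{thebibliography}
\end{document}
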